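\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=28mm,vmargin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ug}{\bs{u}}
\newcommand{\vg}{\bs{v}}
\newcommand{\Wg}{\bs{W}}
\newcommand{\fg}{\bs{f}}
\newcommand{\og}{\bs{\omega}}
\newcommand{\Ct}{\mathcal{C}^{\theta}_{\sharp}}
\newcommand{\Cut}{\mathcal{C}^{1+\theta}_{\sharp}}
\DeclareMathOperator{\DIV}{div}

\title[Periodic solutions to a fluid--beam system]{A short proof of the existence of time-periodic strong solutions to a fluid--beam system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Casanova's theorem on time-periodic strong solutions for a 2D Navier--Stokes flow bounded by a damped beam and driven by small periodic inflow and outflow data. The proof uses no semigroup, no Leray projector and no added-mass operator. One energy identity inverts the linearized system uniformly in the frequency, and a dyadic sum and the implicit function theorem conclude. The original statement omits a necessary condition on the tangential inflow at two corners. Under the original smallness assumption, we prove that the solution exists exactly when this condition holds.
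\end{abstract}
\maketitle

\section{Introduction}
This paper concerns a model of pulsatile blood flow. A viscous incompressible fluid fills a planar channel whose upper wall is a damped beam, and it is forced periodically through the two ends. Casanova \cite{Cas} showed that a small forcing produces a strong solution with the same period. Our aim is to prove this with as few tools as possible.

Let $\Omega=(0,L)\times(0,1)$, and let $\Gamma_i$, $\Gamma_o$, $\Gamma_b$, $\Gamma_s$ be its left, right, bottom and top sides. When the beam has displacement $\eta(x,t)>-1$, the fluid occupies
\[
\Omega_{\eta(t)}=\{(x,y)\mid 0<x<L,\ 0<y<1+\eta(x,t)\},
\]
whose upper boundary is denoted by $\Gamma_{\eta(t)}$. We look for a velocity $\ug$, a pressure $p$ and a displacement $\eta$, all $T$-periodic in time, such that
\begin{equation}\label{system}
\begin{aligned}
&\ug_t+(\ug\cdot\nabla)\ug-\DIV\sigma(\ug,p)=0,\quad \DIV\ug=0\quad\text{in }\Omega_{\eta(t)},\\
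&\ug=\eta_t\bs{e}_2\ \text{ on }\Gamma_{\eta(t)},\qquad \ug=\og_1\ \text{ on }\Gamma_i,\qquad \ug=0\ \text{ on }\Gamma_b,\\
&u_2=0\ \text{ and }\ p+\tfrac12|\ug|^2=\omega_2\ \text{ on }\Gamma_o,\\
&\eta_{tt}-\beta\eta_{xx}-\gamma\eta_{txx}+\alpha\eta_{xxxx}=-\bs{e}_2\cdot\sigma(\ug,p)_{|\Gamma_{\eta(t)}}(\bs{e}_2-\eta_x\bs{e}_1)\quad\text{on }\Gamma_s,\\
&\eta=\eta_x=0\ \text{ at }x=0\text{ and }x=L.
\end{aligned}
\end{equation}
Here $\sigma(\ug,p)=-pI+\nu(\nabla\ug+\nabla\ug^{T})$, with $\nu,\alpha,\gamma>0$ and $\beta\ge0$.

Strong solutions of the initial value problem have been constructed for several conditions at the ends of the channel; see \cite{BdV,Ray,Leq}, and \cite{GH} and \cite{Cas2} for periodic and pressure conditions respectively. The time-periodic result of \cite{Cas} is built on that theory. The pressure is eliminated with the Leray projector and an added-mass operator. The resulting operator is shown to generate an analytic semigroup by perturbation, using \cite{CT} and \cite{Cas2}. Its spectrum is then located, a fixed point of the Poincar\'e map is found, and the H\"older theory of the Cauchy problem gives the regularity.

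We do not solve any initial value problem, and we keep the pressure among the unknowns. The linearized system then reads $(BU)_t+AU=F$ with bounded operators $A$ and $B$, and $A$ is inverted by solving a stationary Stokes problem and an ordinary differential equation. In Section \ref{sec.linear}, one energy identity shows that $A+i\tau B$ is invertible uniformly in $\tau\in\R$. By the lemma proved in the appendix, this solves the linear periodic problem. Section \ref{sec.nonlinear} applies the implicit function theorem. Apart from textbook facts, the only result we quote is the $H^2$ estimate of Kellogg and Osborn for the stationary Stokes system in a rectangle.

To state the theorem, write $\Ct(Z)$ for $\mathcal{C}^\theta_\sharp([0,T];Z)$, the space of $T$-periodic H\"older functions with values in $Z$. The data $\omega=(\og_1,\omega_2)$ are taken, as in \cite{Cas}, in
\[
\mathcal{D}=\Big(\Ct(\bs{H}^{3/2}_0(\Gamma_i))\cap\Cut(\bs{H}^{-1/2}(\Gamma_i))\Big)\times\Ct(H^{1/2}(\Gamma_o)).
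\]
We use the coordinate $z\in(0,1)$ on $\Gamma_i$ and set $d(z)=\min(z,1-z)$.

\begin{theorem}\label{main}
Let $\theta\in(0,1)$ and $T>0$. There is $R>0$ such that, whenever $\norm{\omega}_{\mathcal{D}}\le R$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] System \eqref{system} has a $T$-periodic strict solution which, after the change of variables of Section \ref{sec.ref}, satisfies
\begin{itemize}
\item $\ug\in\Ct(\bs{H}^2(\Omega))\cap\Cut(\bs{L}^2(\Omega))$,
\item $p\in\Ct(H^1(\Omega))$,
\item $\eta\in\Ct(H^4(\Gamma_s)\cap H^2_0(\Gamma_s))\cap\Cut(H^2_0(\Gamma_s))\cap\mathcal{C}^{2+\theta}_\sharp(L^2(\Gamma_s))$.
\end{itemize}
\item[(b)] The tangential component of the inflow satisfies
\begin{equation}\label{corner}
d^{-1/2}\,\partial_z(\og_1\cdot\bs{e}_2)\in\Ct(L^2(\Gamma_i)).
\end{equation}
\end{enumerate}
\end{theorem}

Theorem 1 of \cite{Cas} (we refer to the arXiv version) asserts (a) without mentioning \eqref{corner}. With the definition $H^{3/2}_0=H^{3/2}\cap H^1_0$ used there, this is not correct for all data: the inflow $\og_1=\varepsilon z(1-z)\bs{e}_2$ is admissible and violates \eqref{corner} for every $\varepsilon\ne0$. The lifting in \cite[Lemma 3]{Cas} overlooks a corner constraint on divergence-free fields, of a kind familiar from \cite{KO,ASV}. Theorem \ref{main} gives the conclusion of \cite{Cas} for all the small data for which it is true, and no smallness is required in \eqref{corner}. The condition is automatic if the inflow is normal to $\Gamma_i$, or if $H^{3/2}_0$ is read as $H^{3/2}_{00}$.

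The ingredients of the proof have the following origins. The resolvent estimate adapts an argument of Avalos, McKnight and McKnight \cite{AMM}. They use the real and imaginary parts of the energy identity, with interpolation, to prove Gevrey regularity for a Stokes--plate semigroup, and they state that analyticity follows under square-root damping. The lemma in the appendix is a version of a theorem of Arendt, Batty and Bu \cite{ABB}, with a dyadic proof as in \cite{AB}; see \cite{BC} for equations with a non-invertible $B$. The reflection across $\Gamma_o$ is used in \cite{Cas2,Cas}, and the Piola transform is a standard device.

We close with some later work on periodic fluid--structure problems. Celik and Kyed \cite{CK} treat a damped plate over a laterally periodic cell, working frequency by frequency as we do and then using explicit $L^q$ multipliers. Brandt, M\^indril\u{a} and Roy \cite{BMR} treat a multilayered wall through an added-mass operator and $\mathcal{R}$-sectoriality. Weak solutions are constructed in \cite{MS}. These papers concern other geometries and other regularity classes, and they do not contain Theorem \ref{main}.

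\subsection{The system in a reference configuration}\label{sec.ref}
Set $z=y/(1+\eta(x,t))$, and keep the names $\ug$, $p$ for the resulting functions on $\Omega$. Write $\partial_1=\partial_x$ and $\partial_2=\partial_z$. The physical derivatives in $t$, $x$, $y$ become $D_0=\partial_t+a_0\partial_z$ and $D_j=\partial_j+a_j\partial_z$ for $j=1,2$, where
\[
a_0=-\frac{z\eta_t}{1+\eta},\qquad a_1=-\frac{z\eta_x}{1+\eta},\qquad a_2=-\frac{\eta}{1+\eta}.
\]
With $D=(D_1,D_2)$, the differential equations in \eqref{system} become
\begin{equation}\label{ref}
\begin{aligned}
&D_0\ug+(\ug\cdot D)\ug-\nu(D_1^2+D_2^2)\ug+Dp=0,\quad D\cdot\ug=0\quad\text{in }\Omega,\\
&\eta_{tt}-\beta\eta_{xx}-\gamma\eta_{txx}+\alpha\eta_{xxxx}=\Psi:=p-2\nu D_2u_2+\nu\eta_x(D_1u_2+D_2u_1)\quad\text{on }\Gamma_s.
\end{aligned}
\end{equation}
The boundary conditions are unchanged, with $\Gamma_s$ in place of $\Gamma_{\eta(t)}$. A solution is \emph{strict} if these equations hold in $L^2$ at every time.

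The Piola transform and its inverse are
\[
Q_\eta\vg=\vg+v_1(a_2,-a_1),\qquad Q_\eta^{-1}\ug=\big((1+\eta)u_1,\ u_2-z\eta_xu_1\big).
\]
If $\ug=Q_\eta\vg$, then differentiating the second formula and using the clamping conditions gives
\begin{equation}\label{piola}
\DIV\vg=(1+\eta)\,D\cdot\ug,\qquad \ug=\vg\ \text{ on }\Gamma_i\cup\Gamma_o\text{ and wherever }u_1\text{ or }v_1\text{ vanishes}.
\end{equation}

\subsection{Function spaces}
Bold letters denote vector fields and their spaces. On an interval we follow \cite[Chapter 1]{LM}. Thus $H^{3/2}_0=H^{3/2}\cap H^1_0$, and $H^{-1/2}$ is the dual of $H^{1/2}_0=H^{1/2}$. The space $H^{1/2}_{00}$ consists of the functions whose extension by zero is in $H^{1/2}(\R)$, and $H^{3/2}_{00}=\{\phi\in H^{3/2}_0\mid d^{-1/2}\phi'\in L^2\}$. These two spaces belong to the interpolation scale between $H^2_0$ and $L^2$, so that \cite[Chapter 1, Theorems 6.1 and 11.5--11.7]{LM}
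\begin{equation}\label{interp}
[H^{3/2}_{00},H^{1/2}_{00}]_{1/4}=H^{5/4}_0\supset H^{3/2}_0.
\end{equation}

Let $\delta=(x^2+d(z)^2)^{1/2}$ be the distance from a point of $\Omega$ to the two corners of $\Gamma_i$. For $g\in H^1(\Omega)$ we have
\begin{gather}
\norm{g/\delta}_{L^2(\Omega)}\le2\norm{g_z}_{L^2(\Omega)}\quad\text{if }g=0\text{ on }\Gamma_b\cup\Gamma_s,\label{hardy1}\\
\norm{g/\delta}_{L^2(\Omega)}+\norm{g}_{H^1(\Omega)}\simeq\norm{d^{-1/2}g(0,\cdot)}_{L^2(\Gamma_i)}+\norm{g}_{H^1(\Omega)}.\label{hardy2}
\end{gather}
The first is Hardy's inequality in $z$. For the second, Hardy's inequality in $x$ gives $\norm{(g-g(0,\cdot))/\delta}_{L^2}\le2\norm{g_x}_{L^2}$, and $\int_0^L\delta^{-2}dx=d^{-1}\arctan(L/d)\simeq d^{-1}$.

Finally, we use the spaces
\[
E^0=\{\phi\mid x\phi\in L^2(\Omega)\},\qquad E^k=\{\phi\in H^{k-1/4}(\Omega)\mid x\phi\in H^k(\Omega)\}\quad(k=1,2),
\]
with their natural norms. They contain $H^k(\Omega)$, and $\partial_1,\partial_2$ map $E^k$ into $E^{k-1}$. Moreover $E^2\subset H^1(\Omega)\cap L^\infty(\Omega)$, and functions in $E^1$ have traces in $L^2(\partial\Omega)$.

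\section{Linear system}\label{sec.linear}

\subsection{Stokes system with mixed boundary conditions}
Let $G=(0,2L)\times(0,1)$. We extend $\delta$ evenly across $x=L$, so that it is the distance to the vertices of $G$. We quote two facts about
\begin{equation}\label{stokes}
-\nu\Delta\vg+\nabla q=\fg,\quad\DIV\vg=g\ \text{ in }G,\qquad\vg=\bs{b}\ \text{ on }\partial G,\qquad\textstyle\int_Gq=0.
\end{equation}

\begin{theorem}\label{quoted}
Let $\fg\in\bs{L}^2(G)$.
\begin{enumerate}
\item[(i)] \cite[Theorem I.5.1]{GR} If $g=0$, $\bs{b}\in\bs{H}^{1/2}(\partial G)$ and $\int_{\partial G}\bs{b}\cdot\bs{n}=0$, then \eqref{stokes} has a unique solution in $\bs{H}^1(G)\times L^2(G)$, which depends continuously on $(\fg,\bs{b})$.
\item[(ii)] \cite{KO} If $\bs{b}=0$, $g\in H^1(G)$ and $g/\delta\in L^2(G)$, then a solution in $\bs{H}^1(G)\times L^2(G)$ belongs to $\bs{H}^2(G)\times H^1(G)$, and
\[
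\norm{\vg}_{H^2}+\norm{q}_{H^1}\le C\big(\norm{\fg}_{L^2}+\norm{g}_{H^1}+\norm{g/\delta}_{L^2}\big).
\]
\end{enumerate}
\end{theorem}

If $\bs{b}$ in (i) is the trace of a field $\bs{\Phi}\in\bs{H}^2(G)$, then (ii) applied to $\vg-\bs{\Phi}$ gives
\begin{equation}\label{H2}
\norm{\vg}_{H^2}+\norm{q}_{H^1}\le C\big(\norm{\fg}_{L^2}+\norm{\bs{\Phi}}_{H^2}+\norm{\delta^{-1}\DIV\bs{\Phi}}_{L^2}\big).
\end{equation}
Call a vector field \emph{symmetric} if its first component is even and its second is odd about $x=L$. A symmetric $\bs{b}$ has zero flux. If $\fg$ and $\bs{b}$ in (i) are symmetric, then by uniqueness $\vg$ is symmetric and $q$ is odd. Hence $v_2=0$ on $\Gamma_o$, and $q=0$ on $\Gamma_o$ as soon as $q$ has a trace there.

\begin{lemma}\label{lem.top}
For $\fg\in\bs{L}^2(\Omega)$ and $\xi\in H^2_0(\Gamma_s)$, there is $(\vg,q)\in\bs{H}^2(\Omega)\times H^1(\Omega)$ such that $-\nu\Delta\vg+\nabla q=\fg$ and
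\begin{equation}\label{constraints}
\DIV\vg=0\text{ in }\Omega,\quad\vg=\xi\bs{e}_2\text{ on }\Gamma_s,\quad\vg=0\text{ on }\Gamma_i\cup\Gamma_b,\quad v_2=q=0\text{ on }\Gamma_o.
\end{equation}
\end{lemma}
\begin{proof}
Extend $\fg$ and $\bs{\Phi}=z\xi(x)\bs{e}_2$ symmetrically. Since $\xi\in H^2_0$, we have $\bs{\Phi}\in\bs{H}^2(G)$, and $\DIV\bs{\Phi}=\xi$ is bounded by $C\delta$. Solve \eqref{stokes} with $g=0$ and $\bs{b}=\bs{\Phi}_{|\partial G}$, use \eqref{H2}, and restrict to $\Omega$.
\end{proof}

\begin{lemma}\label{lem.in}
There is a linear map $\og\mapsto(\Wg,P)$, defined on $\bs{H}^{3/2}_0(\Gamma_i)$, such that
\[
\begin{aligned}
&-\nu\Delta\Wg+\nabla P=0,\quad\DIV\Wg=0\ \text{ in }\Omega,\\
&\Wg=\og\text{ on }\Gamma_i,\quad\Wg=0\text{ on }\Gamma_b\cup\Gamma_s,\quad W_2=P=0\text{ on }\Gamma_o,
\end{aligned}
\]
with the estimates
\begin{align}
\norm{\Wg}_{L^2}&\le C\norm{\og}_{H^{-1/2}},\label{W0}\\
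\norm{\Wg}_{H^2}+\norm{P}_{H^1}&\le C\big(\norm{\og}_{H^{3/2}}+\norm{d^{-1/2}\partial_z(\og\cdot\bs{e}_2)}_{L^2}\big),\label{W2}\\
\norm{\Wg}_{E^2}+\norm{P}_{E^1}&\le C\norm{\og}_{H^{3/2}}.\label{WE}
\end{align}
Estimate \eqref{W2} applies when its right-hand side is finite.
\end{lemma}
\begin{proof}
For $\og\in\bs{H}^{1/2}_{00}(\Gamma_i)$, let $\bs{b}$ be the symmetric field equal to $\og$ on $\Gamma_i$ and to $0$ on the horizontal sides of $G$. Let $(\Wg,P)$ solve \eqref{stokes} with $\fg=0$ and $g=0$. This map is bounded from $\bs{H}^{1/2}_{00}$ into $\bs{H}^1(G)\times L^2(G)$. Now let $\og\in\bs{H}^{3/2}_0$.

\emph{Proof of \eqref{W0}.} Let $(\bs{\phi},\pi)$ solve \eqref{stokes} with $\fg=\Wg$, $g=0$ and $\bs{b}=0$. Its norm in $\bs{H}^2\times H^1$ is at most $C\norm{\Wg}_{L^2(G)}$. The equation for $\Wg$ gives $\int_G\nabla\Wg:\nabla\bs{\phi}=0$, so by Green's formula
\[
\norm{\Wg}_{L^2(G)}^2=\int_{\partial G}\bs{b}\cdot(\pi\bs{n}-\nu\partial_{\bs{n}}\bs{\phi})\le C\norm{\og}_{H^{-1/2}}\norm{\Wg}_{L^2(G)}.
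\]

\emph{Proof of \eqref{W2}.} Write $\og=\sum_{k\ge1}\bs{c}_k\sin k\pi z$. The cosine coefficients of $\og'\in\bs{H}^{1/2}$ are $k\pi\bs{c}_k$, so $\sum k^3|\bs{c}_k|^2\le C\norm{\og}_{H^{3/2}}^2$. Take a smooth $\chi$ with $\chi(0)=1$ and $\chi=0$ near $L$, and extend
\[
\bs{\Phi}=\chi(x)\sum_{k\ge1}\bs{c}_ke^{-k\pi x}\sin k\pi z
\]
symmetrically to $G$. Then $\bs{\Phi}$ has trace $\bs{b}$, and $\norm{\bs{\Phi}}_{H^2}\le C\norm{\og}_{H^{3/2}}$. The function $\partial_x\Phi_1$ vanishes on $\Gamma_b\cup\Gamma_s$, and $\partial_z\Phi_2$ equals $\partial_z(\og\cdot\bs{e}_2)$ on $\Gamma_i$. We apply \eqref{hardy1} to the former and \eqref{hardy2} to the latter. Then \eqref{H2} gives \eqref{W2}, with norms over $G$.

\emph{Proof of \eqref{WE}.} By the previous step, the map is bounded from $\bs{H}^{3/2}_{00}$ into $\bs{H}^2(G)\times H^1(G)$. By \eqref{interp}, it is therefore bounded from $\bs{H}^{3/2}_0$ into $\bs{H}^{7/4}(G)\times H^{3/4}(G)$. In particular $P=0$ on $\Gamma_o$. With $\rho=x(2L-x)$, the pair $(\rho\Wg,\rho P)$ solves \eqref{stokes} with
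\[
\fg=\rho'P\bs{e}_1-2\nu\rho'\Wg_x-\nu\rho''\Wg,\qquad g=\rho'W_1,\qquad\bs{b}=0.
\]
Since $g$ vanishes on the horizontal sides, Theorem \ref{quoted}(ii) and \eqref{hardy1} bound this pair in $\bs{H}^2\times H^1$ by $C(\norm{\Wg}_{H^1}+\norm{P}_{L^2})$. As $\rho/x$ is smooth and positive on $\overline\Omega$, this proves \eqref{WE}.
\end{proof}

\subsection{Operator formulation of the linear fluid--structure system}
Until the end of Section \ref{sec.linear}, functions are complex valued. Let $X$ be the closed subspace of
\[
\bs{H}^2(\Omega)\times H^1(\Omega)\times\big(H^4(\Gamma_s)\cap H^2_0(\Gamma_s)\big)\times H^2_0(\Gamma_s)
\]
formed by the $U=(\vg,q,\eta,\xi)$ that satisfy \eqref{constraints}. Let $H=\bs{L}^2(\Omega)\times H^2_0(\Gamma_s)\times L^2(\Gamma_s)$, where the middle factor has the inner product $\langle\eta,\xi\rangle_b=\int_{\Gamma_s}(\alpha\eta_{xx}\bar\xi_{xx}+\beta\eta_x\bar\xi_x)$. Define $A,B\in\mathcal{L}(X,H)$ by
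\[
AU=\big(-\nu\Delta\vg+\nabla q,\ -\xi,\ \alpha\eta_{xxxx}-\beta\eta_{xx}-\gamma\xi_{xx}-q_{|\Gamma_s}\big),\qquad BU=(\vg,\eta,\xi).
\]
For $U\in X$, the tangential velocity vanishes on $\Gamma_s$ and on $\Gamma_o$. Since $\DIV\vg=0$, it follows that
\begin{equation}\label{normal}
\partial_zv_2=0\ \text{ on }\Gamma_s,\qquad\partial_xv_1=0\ \text{ on }\Gamma_o.
\end{equation}

\begin{lemma}\label{lem.A}
The operator $A:X\to H$ is an isomorphism, and for all $U\in X$
\begin{equation}\label{energy}
\langle AU,BU\rangle_H=\nu\norm{\nabla\vg}_{L^2}^2+\gamma\norm{\xi_x}_{L^2}^2+2i\operatorname{Im}\langle\eta,\xi\rangle_b.
\end{equation}
\end{lemma}
\begin{proof}
Integrate by parts, using \eqref{constraints} and \eqref{normal}. The three components contribute
\[
\nu\norm{\nabla\vg}_{L^2}^2+\int_{\Gamma_s}q\bar\xi,\qquad-\langle\xi,\eta\rangle_b,\qquad\langle\eta,\xi\rangle_b+\gamma\norm{\xi_x}_{L^2}^2-\int_{\Gamma_s}q\bar\xi,
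\]
and their sum is \eqref{energy}. If $AU=0$, then \eqref{energy} gives $\vg=0$ and $\xi=0$, and the equations give $q=0$ and then $\eta=0$. To solve $AU=(\fg,g,h)$, set $\xi=-g$ and take $(\vg,q)$ from Lemma \ref{lem.top}. Then solve $\alpha\eta_{xxxx}-\beta\eta_{xx}=h+\gamma\xi_{xx}+q_{|\Gamma_s}$ in $H^2_0$ by the Lax--Milgram lemma. The right-hand side is in $L^2$, so $\eta\in H^4$.
\end{proof}

\subsection{Resolvent estimate}
\begin{theorem}\label{resolvent}
The operator $A+i\tau B:X\to H$ is invertible for every $\tau\in\R$, and the inverses are uniformly bounded.
\end{theorem}
\begin{proof}
Let $U\in X$, $Y=BU$ and $F=AU+i\tau Y$. By \eqref{energy}, the real and imaginary parts of $\langle F,Y\rangle_H$ give
\[
\gamma\norm{\xi_x}_{L^2}^2\le\norm{F}\norm{Y},\qquad|\tau|\norm{Y}^2\le\norm{F}\norm{Y}+2|\langle\eta,\xi\rangle_b|.
\]
Integrate by parts once, and use $\norm{\eta}_{H^3}^2\le C\norm{\eta}_{H^2}\norm{\eta}_{H^4}\le C\norm{Y}\norm{U}$. We get
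\[
|\langle\eta,\xi\rangle_b|\le C\norm{\eta}_{H^3}\norm{\xi_x}_{L^2}\le C\norm{Y}\,\norm{U}^{1/2}\norm{F}^{1/2}.
\]
Hence $|\tau|\norm{Y}\le\norm{F}+C\norm{U}^{1/2}\norm{F}^{1/2}$, and Lemma \ref{lem.A} yields
\[
\norm{U}\le C\norm{F-i\tau Y}\le C\norm{F}+C\norm{U}^{1/2}\norm{F}^{1/2}.
\]
Thus $\norm{U}\le C_0\norm{F}$, with $C_0$ independent of $\tau$. By a Neumann series, invertibility at $\tau_0$ now implies invertibility for $|\tau-\tau_0|<1/(C_0\norm{B})$. It holds at $\tau_0=0$, and hence on all of $\R$.
\end{proof}

\subsection{Time-periodic solutions of the linear system}
Introduce the Banach spaces
\begin{equation}\label{XY}
\mathcal{X}=\{U\in\Ct(X)\mid BU\in\Cut(H)\},\qquad\mathcal{Y}=\Ct(H).
\end{equation}
Theorem \ref{resolvent} and Lemma \ref{lem.abstract} of the appendix give the following result.

\begin{theorem}\label{linear}
The operator $\Lambda U=(BU)_t+AU$ is an isomorphism from $\mathcal{X}$ onto $\mathcal{Y}$.
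\end{theorem}

Since $\Lambda$ commutes with complex conjugation, the same holds for real-valued functions, to which we now return.

\section{Nonlinear system}\label{sec.nonlinear}
For $\omega\in\mathcal{D}$, let $(\Wg,P)(t)$ be the lifting of $\og_1(t)$ given by Lemma \ref{lem.in}. By \eqref{W0}, the map $\og\mapsto\Wg$ extends to a bounded map from $\bs{H}^{-1/2}$ into $\bs{L}^2$. Together with \eqref{WE}, this shows that
\[
\Wg\in\Ct(\bs{E}^2)\cap\Cut(\bs{L}^2(\Omega)),\qquad P\in\Ct(E^1),
\]
with norms at most $C\norm{\omega}_{\mathcal{D}}$. Fix a bounded right inverse $\ell:H^{1/2}(\Gamma_o)\to H^1(\Omega)$ of the trace. For small $U=(\vg,q,\eta,\xi)\in\mathcal{X}$, set
\begin{equation}\label{ansatz}
\ug=Q_\eta(\vg+\Wg),\qquad p=q+P+\ell\omega_2-\tfrac12|\ug|^2.
\end{equation}
By \eqref{piola}, we have $D\cdot\ug=0$, and all the boundary conditions hold with $\xi$ in place of $\eta_t$. So $(\ug,p,\eta)$ solves the problem as soon as the following residual vanishes:
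\[
\mathcal{N}(U,\omega)=\begin{pmatrix}
D_0\ug+(\ug\cdot D)\ug-\nu(D_1^2+D_2^2)\ug+Dp\\
\eta_t-\xi\\
\xi_t+\alpha\eta_{xxxx}-\beta\eta_{xx}-\gamma\xi_{xx}-\Psi
\end{pmatrix}.
\]
Let $\mathcal{U}=\Ct(H^2(\Omega))\cap\Cut(L^2(\Omega))$.

\begin{theorem}\label{smooth}
The map $\mathcal{N}$ is smooth from a neighbourhood of $0$ in $\mathcal{X}\times\mathcal{D}$ into $\mathcal{Y}$, with $\mathcal{N}(0,0)=0$ and $\partial_U\mathcal{N}(0,0)=\Lambda$. Moreover,
\begin{equation}\label{regular}
\ug-\Wg\in\mathcal{U}^2,\qquad p-P\in\Ct(H^1(\Omega)).
\end{equation}
\end{theorem}
\begin{proof}
Each quantity below is obtained from $(U,\omega)$ by bounded linear and bilinear operations and one inversion in a Banach algebra. It is therefore a smooth function of $(U,\omega)$ with values in the space indicated. We use that $H^2(\Omega)$ acts by multiplication on $H^k(\Omega)$ for $k=0,1,2$, and that a bounded bilinear map between Banach spaces induces one between their $\Ct$ spaces.

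\emph{The coefficients.} The space $\mathcal{U}$ is a Banach algebra containing $z$, $\eta$ and $\eta_x$. For small $\eta$ it contains $(1+\eta)^{-1}=\sum_n(-\eta)^n$, and hence $a_1$ and $a_2$. If $\phi\in H^3(0,L)$ and $\phi(0)=0$, the formula $\phi(x)/x=\int_0^1\phi'(sx)\,ds$ gives $\norm{\phi/x}_{H^2}\le C\norm{\phi}_{H^3}$. Applying this to $\eta$ and $\eta_x$, we see that $a_1/x$ and $a_2/x$ lie in $\Ct(H^2(\Omega))$. So does $a_0$. Writing $a_j\phi=(a_j/x)(x\phi)$, we obtain for $j=1,2$
\begin{equation}\label{gain}
a_j\,\Ct(E^k)\subset\Ct(H^k)\quad(k=0,1,2),\qquad(D_j-\partial_j)\,\Ct(E^k)\subset\Ct(H^{k-1})\quad(k=1,2).
\end{equation}

\emph{The velocity and the pressure.} We have $\ug-\Wg=\vg+(v_1+W_1)(a_2,-a_1)$. The product is in $\Ct(H^2)$ by \eqref{gain}. It is in $\Cut(L^2)$ because both factors are in $\Ct(L^\infty)\cap\Cut(L^2)$. Next, $\ug\in\Ct(H^1\cap L^\infty)$ gives $|\ug|^2\in\Ct(H^1)$. This proves \eqref{regular}, and in particular $\ug\in\Ct(\bs{E}^2)$ and $p\in\Ct(E^1)$.

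\emph{The equations.} The terms $D_0\ug$ and $(\ug\cdot D)\ug$ are now in $\Ct(\bs{L}^2)$. Since $-\nu\Delta\Wg+\nabla P=0$, the rest of the first component of $\mathcal{N}$ equals
\[
-\nu\Delta(\ug-\Wg)+\nabla(p-P)+(D-\nabla)p-\nu\sum_{j=1}^2\Big(D_j(D_j-\partial_j)\ug+(D_j-\partial_j)\partial_j\ug\Big).
\]
Each term is in $\Ct(\bs{L}^2)$, by \eqref{regular} and \eqref{gain}. The functions $p$ and $D_ju_k$ are in $\Ct(E^1)$, so taking traces gives $\Psi\in\Ct(L^2(\Gamma_s))$. The remaining terms are bounded linear functions of $U$.

\emph{The derivative.} For $\omega=0$, the coefficients $a_j$ are of first order in $U$, while $\ug-\vg$ and $p-q$ are of second order. Hence $\mathcal{N}(U,0)=\Lambda U+(0,0,2\nu\partial_zv_{2|\Gamma_s})+O(\norm{U}_{\mathcal{X}}^2)$, and the middle term vanishes by \eqref{normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{linear} and \ref{smooth} and the implicit function theorem, there is $R>0$ such that, for $\norm{\omega}_{\mathcal{D}}\le R$, the equation $\mathcal{N}(U,\omega)=0$ has a solution $U\in\mathcal{X}$ with $|\eta|\le1/2$. Then \eqref{ansatz} defines a $T$-periodic solution of \eqref{ref} with the required boundary conditions. Since $U\in\mathcal{X}$ and $\xi=\eta_t$, the displacement $\eta$ has the regularity stated in (a).

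Assume (b). Applying \eqref{W2} to $\og_1(t)$ and to $\og_1(t)-\og_1(s)$ gives $\Wg\in\Ct(\bs{H}^2)$ and $P\in\Ct(H^1)$. By \eqref{regular}, $\ug$ and $p$ have the regularity stated in (a).

Conversely, let $(\ug,p,\eta)$ be any solution as in (a), and let $\vg=Q_\eta^{-1}\ug\in\Ct(\bs{H}^2)$. By \eqref{piola}, $\vg$ is divergence free and has the same boundary values as $\ug$. The function $g=\partial_zv_2=-\partial_xv_1$ belongs to $\Ct(H^1)$. It vanishes on $\Gamma_b\cup\Gamma_s$, because $v_1$ does, and it equals $\partial_z(\og_1\cdot\bs{e}_2)$ on $\Gamma_i$. Now \eqref{hardy1} and \eqref{hardy2}, applied to $g(t)$ and to $g(t)-g(s)$, give \eqref{corner}.
\end{proof}

\begin{remark}
When \eqref{corner} fails, the proof still gives a periodic solution of \eqref{ref}, with $E^2$ and $E^1$ in place of $H^2(\Omega)$ and $H^1(\Omega)$ in (a). The spaces $E^k$ are needed only to avoid a smallness assumption in \eqref{corner}. If that norm is also assumed small, which costs nothing for a normal inflow, one can read $H^k$ for $E^k$ throughout and omit \eqref{interp}, \eqref{WE} and the division by $x$.
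\end{remark}

\appendix
\section{An abstract result on periodic evolution equations}

\begin{lemma}\label{lem.abstract}
Let $X$, $H$ be complex Banach spaces, $A,B\in\mathcal{L}(X,H)$, $\theta\in(0,1)$ and $T>0$. Suppose that $M(\tau)=(A+i\tau B)^{-1}$ exists and is uniformly bounded for $\tau\in\R$. Then $U\mapsto(BU)_t+AU$ is an isomorphism between the spaces $\mathcal{X}$ and $\mathcal{Y}$ defined by \eqref{XY}.
\end{lemma}
\begin{proof}
The operator is bounded, so it is enough to show that it is bijective. In terms of Fourier coefficients, the equation $(BU)_t+AU=F$ reads
\begin{equation}\label{fourier}
\widehat U(\tau)=M(\tau)\widehat F(\tau)\qquad\text{for all }\tau\in\tfrac{2\pi}{T}\mathbb{Z}.
\end{equation}
This proves injectivity. For surjectivity, given $F\in\mathcal{Y}$, it suffices to find $U\in\Ct(X)$ satisfying \eqref{fourier}. Indeed, $BU$ then has the derivative $F-AU\in\Ct(H)$.

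From $i\tau BM=I-AM$ we get $\norm{BM(\tau)}\le C(1+|\tau|)^{-1}$. Since $M'=-iMBM$ and $M''=-2MBMBM$, it follows that
\[
\norm{M^{(k)}(\tau)}\le C(1+|\tau|)^{-k},\qquad k=0,1,2.
\]
Take $\varphi_0\in\mathcal{C}_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set $\varphi_j(\tau)=\varphi_0(2^{-j}\tau)-\varphi_0(2^{1-j}\tau)$ for $j\ge1$, so that $\sum_j\varphi_j=1$. Define
\[
K_j(t)=\frac1{2\pi}\int_\R e^{it\tau}\varphi_j(\tau)M(\tau)\,d\tau,\qquad U_j(t)=\int_\R K_j(s)F(t-s)\,ds.
\]
The functions $\varphi_jM$ and $2^{-j}\tau\varphi_jM$ are supported in $|\tau|\le2^{j+1}$, and their derivatives of order $k\le2$ are $O(2^{-jk})$. Estimating the integral directly and after two integrations by parts, we find
\[
\norm{K_j(t)}+2^{-j}\norm{K_j'(t)}\le C\,2^j(1+2^j|t|)^{-2}.
\]
For $j\ge1$, both $K_j$ and $K_j'$ have zero integral. So $F(t-s)$ may be replaced by $F(t-s)-F(t)$ in the convolutions giving $U_j$ and $U_j'$. Since $\theta<1$, this yields
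\[
\norm{U_j(t)}+2^{-j}\norm{U_j'(t)}\le C\norm{F}_{\mathcal{Y}}\int_\R\frac{2^j|s|^\theta}{(1+2^j|s|)^2}\,ds\le C\,2^{-j\theta}\norm{F}_{\mathcal{Y}}.
\]
For $j=0$ the final bound holds because $F$ is bounded. The series $U=\sum_jU_j$ thus converges uniformly to a $T$-periodic function, and
\[
\norm{U(t)-U(s)}\le C\norm{F}_{\mathcal{Y}}\sum_{j\ge0}2^{-j\theta}\min(1,2^j|t-s|)\le C\norm{F}_{\mathcal{Y}}\,|t-s|^\theta.
\]
Finally $\widehat{U_j}=\varphi_jM\widehat F$, and summing over $j$ gives \eqref{fourier}.
\end{proof}

\end{document}
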